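\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ovl}{\overline}
\newcommand{\FF}{\mathbb{F}}

\title[Products of regular classes]
{Products of two regular conjugacy classes\\ in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the product of any two regular conjugacy classes of a simple algebraic group contains every non-central element. This extends a theorem of Lev from type $A$ to all types, and a theorem of Ellers and Gordeev from semisimple classes to all regular classes. We also show that every element of a finite simple Chevalley group over a field with more than two elements is a product of two regular unipotent elements, and likewise for most twisted groups. The proofs treat all types and characteristics at once.
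\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Products of conjugacy classes have been studied at length, both in algebraic groups and in finite simple groups. This paper concerns the largest classes, those consisting of regular elements. Sourour showed that a non-scalar invertible matrix is a product of two matrices whose eigenvalues may be prescribed freely, subject to the condition on determinants \cite{sourour}. Ellers and Gordeev extended this to Chevalley groups by means of their Gauss decomposition with prescribed semisimple part \cite{EG1,EG2,EG3,CEG}. It follows from their theorem that the product of two split regular semisimple classes contains every non-central element. This is the basis of their work on the conjectures of Ore and Thompson \cite{EG:thompson}; see also \cite{gow}.

These results prescribe only the semisimple parts of the two factors. When the semisimple parts are not regular, they do not determine the classes of the factors. For instance, they show that a non-central element is a product of two unipotent elements, but not that these can be chosen regular. For matrices, Lev removed this restriction \cite{lev}: if $n\geq 3$ and $K$ is a field with at least four elements, then the product of two cyclic classes of $\GL_n(K)$, one of them triangularizable, contains every non-scalar matrix of the right determinant. It is natural to ask whether the same holds for two arbitrary regular classes in a simple group of any type. To our knowledge this has remained open, even over an algebraically closed field.

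Our first result answers the question for algebraic groups.

\begin{thm}
\label{thm:main}
Let $G$ be a connected reductive group over an algebraically closed field, and let $C_1$ and $C_2$ be regular conjugacy classes of $G$.
\begin{itemize}
\item[(i)] For each $g\in G$, the pairs belonging to $C_1\times C_2$ are dense in the variety
\[
\{(x_1,x_2)\in \ovl{C_1}\times\ovl{C_2}\mid x_1x_2=g\}.
\]
In particular, $C_1C_2=\ovl{C_1}\,\ovl{C_2}$.
\item[(ii)] If $G$ is simple, then $C_1C_2$ contains every non-central element of $G$.
\end{itemize}
\end{thm}

The main step is a statement about a single coset of a maximal unipotent subgroup: such a coset meets each regular class in a dense subset of its intersection with the closure of that class (Theorem~\ref{thm:coset}).

\begin{rems}
(i). There is no restriction on the characteristic.

(ii). A central element $z$ belongs to $C_1C_2$ exactly when $C_2=zC_1^{-1}$. So for simple $G$ the theorem determines $C_1C_2$ completely.

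(iii). Both classes have to be regular for the equality in part (i) to hold in general; see Example~\ref{ex:oneregular}.
\end{rems}

Density arguments are of no use over a small finite field. However, if the centralizers of the semisimple parts are Levi subgroups, then there is a direct argument which works over almost any field. Let $G$ be a simple simply connected group defined over a field $K$, and let $T\subseteq B$ be a maximal torus and a Borel subgroup defined over $K$. Call $t\in T(K)$ \emph{standard} if the roots which are trivial on $t$ form a subsystem spanned by simple roots. The identity is standard, and so is every regular element of $T(K)$.

\begin{thm}
\label{thm:rational}
Suppose that $|K|>2$, and that either $G$ is split, or $K$ is finite and $G$ is not of type ${}^2A_{2n}$. Let $t_1,t_2\in T(K)$ be standard. Then every non-central element of $G(K)$ is a product $x_1x_2$, where $x_i\in G(K)$ is regular and its semisimple part is conjugate to $t_i$.
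\end{thm}

Taking $t_1=t_2=1$ gives the following.

\begin{cor}
\label{cor:finite}
Let $S$ be a finite simple group of Lie type over $\FF_q$, $q>2$, which is untwisted or of type ${}^2A_{2n-1}$, ${}^2D_n$, ${}^3D_4$ or ${}^2E_6$. Then every element of $S$ is a product of two regular unipotent elements.
\end{cor}

Over finite fields we do not obtain a complete answer. The field $\FF_2$, the odd-dimensional unitary groups and the Suzuki and Ree groups are not covered, and we control the factors only up to conjugacy in the algebraic group. These points are discussed in Section~\ref{sec:further}.

\bigskip
Both theorems start from the factorization of Ellers and Gordeev and then improve it. For Theorem~\ref{thm:rational} we bring the Borel subgroups containing the two factors as close together as possible; this is done in Section~\ref{sec:standard}. For Theorem~\ref{thm:main} we use the reduction method of Deligne and Lusztig \cite[proof of Thm.~1.6]{DL}, together with results of Geck, Michel and Pfeiffer on conjugacy in Weyl groups. This leads to the Bruhat cells of certain elliptic elements, which are transversal to conjugacy classes. Transversality of this kind goes back to Steinberg \cite{steinberg} and was developed by Sevostyanov \cite{sev}, Lusztig \cite{lusztig} and He--Lusztig \cite{HL}. We include a proof of the version we need, valid in every characteristic. Theorem~\ref{thm:coset} is proved in Section~\ref{sec:cosets}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

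\section{Preliminaries}
\label{sec:prelims}

Let $k$ be an algebraically closed field and let $G$ be a connected reductive group over $k$. Fix a maximal torus $T$ and opposite Borel subgroups $B=TU$ and $B^-=TU^-$. We write $\Delta$ for the set of simple roots, $X_\alpha$ for the root subgroup of a root $\alpha$, and $W=N/T$ for the Weyl group, where $N=N_G(T)$. If $B'$ is a Borel subgroup containing $T$, then $\Phi(B')$ is its set of roots. The length function on $W$ is $\ell$, and for $n\in N$ we put $\ell(n)=\ell(nT)$. For $J\subseteq\Delta$ we have the standard parabolic subgroup $W_J$ of $W$ and the standard Levi subgroup $L_J$ of $G$.

\subsection{Regular elements}
\label{sec:regular}

An element of $G$ is \emph{regular} if the dimension of its centralizer equals the rank of $G$. We use the following results of Steinberg \cite[Secs.~3 and 6]{steinberg}.

\begin{itemize}
\item[(R1)] An element $x$ with Jordan decomposition $x=su$ is regular if and only if $u$ is regular in $C_G(s)^0$.
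\item[(R2)] An element of $U$ is regular if and only if its component in $X_\alpha$ is nontrivial for every $\alpha\in\Delta$.
\item[(R3)] For $t\in T$, let $F_G(t)$ be the set of elements whose semisimple part is conjugate to $t$. Then $F_G(t)$ is the union of the conjugates of $tU$. Its regular elements form a single class, and $F_G(t)$ is the closure of that class.
\end{itemize}

Thus the closures of the regular classes partition $G$. If $x$ lies in a Borel subgroup $B'$, then the whole coset $xR_u(B')=R_u(B')x$ lies in the same part as $x$.

\subsection{Gauss decomposition}

The next result is due to Ellers and Gordeev \cite{EG1,EG2,EG3}; a uniform proof is given in \cite{CEG}.

\begin{thm}
\label{thm:gauss}
Let $G$ be simple and simply connected, with $G$, $B$ and $T$ defined over a field $K$ as in Theorem~\ref{thm:rational}. Let $g\in G(K)$ be non-central and let $h\in T(K)$. Then $g$ is $G(K)$-conjugate to an element $vhu$ with $v\in U^-(K)$ and $u\in U(K)$.
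\end{thm}

\subsection{Conjugacy in the Weyl group}

Write $w\to w'$ if $w'=sws$ for a simple reflection $s$ and $\ell(w')\leq\ell(w)$. An element of $W_J$ is \emph{elliptic} in $W_J$ if it fixes no nonzero vector in the real span of $J$. Each $w\in W$ has a canonical lift $\mathbf{w}$ to the positive braid monoid, given by any reduced word. Let $w_J$ be the longest element of $W_J$.

\begin{thm}
\label{thm:weyl}
For every $w\in W$ there exist $J\subseteq \Delta$ and a chain $w\to\cdots\to v$ with the following properties:
\begin{itemize}
\item[(i)] $v$ belongs to $W_J$ and is elliptic in $W_J$;
\item[(ii)] for some $d\geq 1$, the element $\mathbf{v}^d$ is left divisible by $\mathbf{w}_J$ in the positive braid monoid of $W_J$.
\end{itemize}
\end{thm}

\begin{proof}
This combines known results. By \cite[Thm.~3.2.9]{GP} there is a chain from $w$ to an element $w'$ of minimal length in its class. Let $J$ be the support of $w'$. Then $w'$ is elliptic in $W_J$ \cite[Sec.~3.1]{GP}, so it is joined by a chain to every element of minimal length in its $W_J$-class \cite[Thm.~3.2.7]{GP}. By the theorem of Geck and Michel \cite{GM}, \cite[Thm.~4.3.3]{GP}, one such element $v$ satisfies $\mathbf{v}^d=\mathbf{w}_{I_1}^2\cdots\mathbf{w}_{I_r}^2$ with $I_1\supseteq\cdots\supseteq I_r$, where $d$ is the order of $v$. Comparing supports gives $I_1=J$.
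\end{proof}

Case-free proofs of the results just quoted were found by He and Nie \cite{HN}.

\subsection{Galleries}
\label{sec:galleries}

We regard the Borel subgroups of $G$ as the chambers of a building; see \cite[Ch.~4]{AB}. Consecutive terms of a gallery are always distinct. A gallery is minimal if and only if its type is a reduced word. If two Borel subgroups are in relative position $w$, then every reduced word for $w$ is the type of a gallery joining them.

\begin{lem}
\label{lem:convex}
If $B'$ lies on a minimal gallery from $B_1$ to $B_2$, then $\Lie(B')\subseteq\Lie(B_1)+\Lie(B_2)$.
\end{lem}

\begin{proof}
We may assume that $T\subseteq B_1\cap B_2$. The gallery then stays in the apartment of $T$ and crosses each wall at most once. Hence $T\subseteq B'$ and $\Phi(B')\subseteq\Phi(B_1)\cup\Phi(B_2)$.
\end{proof}

\section{The standard case}
\label{sec:standard}

In this section $G$, $B$, $T$ and $K$ are as in Theorem~\ref{thm:rational}, and $k$ is an algebraic closure of $K$. We recall some facts about the rational structure; see \cite[Sec.~21]{borel}. The Borel $K$-subgroups of $G$ are $G(K)$-conjugate. By the Bruhat decomposition, any pair of them is $G(K)$-conjugate to a pair $(B,nBn^{-1})$ with $n\in N(K)$.

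Let $a$ be a Galois orbit of simple roots for a Borel $K$-subgroup containing $T$. As type ${}^2A_{2n}$ is excluded, the roots in $a$ are pairwise orthogonal. The group $X_a=\prod_{\alpha\in a}X_\alpha$ is defined over $K$, and $X_a(K)$ is isomorphic to the additive group of a finite extension of $K$. A nontrivial element of $X_a(K)$ has nontrivial component in every $X_\alpha$ with $\alpha\in a$. Finally, the subgroup generated by the $X_{\pm\alpha}$, $\alpha\in a$, contains an element $n_a\in N(K)$ which represents the product of the reflections in the roots of $a$.

\begin{lem}
\label{lem:standard}
Let $t\in T(K)$ be standard, and put $J=\{\alpha\in\Delta\mid\alpha(t)=1\}$. If $u\in U$ has nontrivial component in $X_\alpha$ for every $\alpha\in J$, then $tu$ is regular.
\end{lem}

\begin{proof}
The element $tu$ is $U$-conjugate to $tu'$ for some $u'\in C_U(t)=U\cap L_J$. For $\alpha\in J$, taking the $X_\alpha$-component is a homomorphism from $(\ker\alpha)U$ to an abelian group. So $u$ and $u'$ have the same component in $X_\alpha$. By (R2), $u'$ is regular in $L_J=C_G(t)^0$, and (R1) applies.
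\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Say that a pair $(x,B')$ has \emph{type} $t$ if it is $G(K)$-conjugate to $(tu,B)$ for some $u\in U(K)$. Let $g\in G(K)$ be non-central. We consider all quadruples $(x_1,B_1,x_2,B_2)$ such that $g=x_1x_2$ and $(x_i,B_i)$ has type $t_i$ for $i=1,2$.

Such quadruples exist. Indeed, choose $n_0\in N(K)$ with $n_0Bn_0^{-1}=B^-$, and put $t_1'=n_0t_1n_0^{-1}$. By Theorem~\ref{thm:gauss}, $g$ is $G(K)$-conjugate to some $(vt_1')(t_2u)$. Here $(vt_1',B^-)$ has type $t_1$ and $(t_2u,B)$ has type $t_2$.

Choose a quadruple for which $\dim(B_1\cap B_2)$ is as large as possible. After replacing $g$ by a $G(K)$-conjugate, we have $B_i=n_iBn_i^{-1}$ with $n_i\in N(K)$. Then $x_i=s_iu_i$, where $s_i=n_it_in_i^{-1}$ and $u_i\in R_u(B_i)(K)$. Let $J_i$ be the set of simple roots of $B_i$ which are trivial on $s_i$; it is a union of Galois orbits. For an orbit $a\subseteq J_i$, let
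\[
c_{i,a}\colon R_u(B_i)\to X_a
\]
be the homomorphism which is the identity on $X_a$ and kills all other root subgroups of $B_i$. By Lemma~\ref{lem:standard}, it is enough to arrange that $c_{i,a}(u_i)\neq1$ for $i=1,2$ and all orbits $a\subseteq J_i$.

Let $\{i,j\}=\{1,2\}$ and let $a\subseteq J_i$ be an orbit. Since $\Phi(B_j)$ is Galois stable, it contains either $a$ or $-a$. We claim that $c_{i,a}(u_i)\neq 1$ in the second case. Suppose not, and put $B_i'=n_aB_in_a^{-1}$, so that
\[
\Phi(B_i')=(\Phi(B_i)\setminus a)\cup(-a).
\]
Then $u_i\in R_u(B_i')$. Also $n_a$ commutes with $s_i$, because the roots in $a$ are trivial on $s_i$. Therefore $(x_i,B_i')$ has type $t_i$. But $\dim(B_i'\cap B_j)=\dim(B_i\cap B_j)+|a|$, contrary to our choice of quadruple. This proves the claim.

It remains to deal with the set $R$ of orbits contained in $(J_1\cup J_2)\cap\Phi(B_1)\cap\Phi(B_2)$. For each $a\in R$, choose $y_a\in X_a(K)$ such that
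\[
y_a\neq c_{1,a}(u_1)\ \text{ if } a\subseteq J_1,
\qquad
y_a\neq c_{2,a}(u_2)^{-1}\ \text{ if } a\subseteq J_2.
\]
This is possible since $|X_a(K)|\geq|K|\geq3$. Let $y$ be the product of the $y_a$ in any order. Then $y\in R_u(B_1)\cap R_u(B_2)$, and
\[
g=(x_1y^{-1})(yx_2),\qquad x_1y^{-1}=s_1(u_1y^{-1}),\qquad yx_2=s_2\bigl((s_2^{-1}ys_2)u_2\bigr).
\]
The new factors have the same types as the old ones. If $a\subseteq J_i$ is not in $R$, then the value of $c_{i,a}$ has not changed, so it is nontrivial by the claim. If $a\subseteq J_i$ is in $R$, then $s_i$ centralizes $X_a$. The new value is therefore $c_{1,a}(u_1)y_a^{-1}$ for $i=1$ and $y_ac_{2,a}(u_2)$ for $i=2$, and this is nontrivial by the choice of $y_a$. So both new factors are regular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
We have $S=G(K)/Z(G(K))$, with $G$ and $K=\FF_q$ as in Theorem~\ref{thm:rational}. A nontrivial element of $S$ lifts to a non-central element of $G(K)$, to which the theorem applies with $t_1=t_2=1$. The identity equals $uu^{-1}$ for any regular unipotent element $u$.
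\end{proof}

\section{Regular elements in cosets}
\label{sec:cosets}

From now on $G$ is an arbitrary connected reductive group over $k$. The aim of this section is the following result.

\begin{thm}
\label{thm:coset}
Let $Y$ be a coset of a maximal connected unipotent subgroup of $G$, and let $C$ be a regular conjugacy class. Then $Y\cap C$ is dense in $Y\cap\ovl{C}$.
\end{thm}

Call a morphism of varieties $f\colon Y\to G$ \emph{admissible} if $f^{-1}(C)$ is dense in $f^{-1}(\ovl C)$ for every regular class $C$. A subvariety of $G$ is admissible if its inclusion map is.

\begin{lem}
\label{lem:formal}
Let $f\colon Y\to G$ be a morphism.
\begin{itemize}
\item[(i)] If $f$ is admissible and $\pi\colon Y'\to Y$ is an open morphism, then $f\circ\pi$ is admissible. In particular, every open morphism to $G$ is admissible.
\item[(ii)] Suppose that $Y$ is covered by the images of a family of morphisms $\pi_i\colon Y_i\to Y$. If every $f\circ\pi_i$ is admissible, then so is $f$.
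\item[(iii)] Suppose that $f'\colon Y\to G$ is a morphism with $f'(y)$ conjugate to $f(y)$ for all $y$. Then $f$ is admissible if and only if $f'$ is.
\end{itemize}
\end{lem}

\begin{proof}
Taking preimages under an open map commutes with taking closures, and the identity map of $G$ is admissible. This gives (i). For (ii), let $y=\pi_i(y')$ lie in $f^{-1}(\ovl C)$. Then $y'$ is in the closure of $\pi_i^{-1}(f^{-1}(C))$, so $y$ is in the closure of $f^{-1}(C)$. Part (iii) is clear.
\end{proof}

Call a sequence $(n_1,\dots,n_m)$ in $N$ admissible if the morphism
\[
U^m\to G,\qquad (u_1,\dots,u_m)\mapsto u_1n_1u_2n_2\cdots u_mn_m
\]
is admissible. So $(n)$ is admissible precisely when the coset $Un$ is. By Lemma~\ref{lem:formal}(iii), admissibility is preserved by cyclic permutation of the sequence. Call $w\in W$ admissible if $(n)$ is admissible for every representative $n$ of $w$.

\begin{lem}
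\label{lem:merge}
Suppose that $\ell(n_1n_2)=\ell(n_1)+\ell(n_2)$. Then $(n_1,n_2,n_3,\dots,n_m)$ is admissible if and only if $(n_1n_2,n_3,\dots,n_m)$ is admissible.
\end{lem}

\begin{proof}
Put $U'=U\cap n_1^{-1}Un_1$ and $U''=U\cap n_1^{-1}U^-n_1$. Multiplication $U'\times U''\to U$ is an isomorphism of varieties, and the hypothesis on lengths gives $n_2^{-1}U''n_2\subseteq U$. Writing $u_2=u'u''$, we have
\[
u_1n_1u_2n_2=(u_1\cdot n_1u'n_1^{-1})\,n_1n_2\,(n_2^{-1}u''n_2).
\]
If $m\geq 3$, we absorb the last bracket into $u_3$. If $m=2$, we move it to the front by conjugation. In both cases the morphism of the first sequence agrees, up to pointwise conjugacy, with the morphism of the second composed with a map $U^m\to U^{m-1}$. After an automorphism of the source, this map is the projection from $U^{m-1}\times U'\times U''$, so it is open and surjective. Now apply Lemma~\ref{lem:formal}.
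\end{proof}

The next lemma is the Deligne--Lusztig reduction in the present setting.

\begin{lem}
\label{lem:reduce}
Let $w\in W$ and let $s$ be a simple reflection.
\begin{itemize}
\item[(i)] If $\ell(sws)=\ell(w)$, then $w$ is admissible if and only if $sws$ is.
\item[(ii)] If $\ell(sws)<\ell(w)$ and all elements shorter than $w$ are admissible, then $w$ is admissible.
\end{itemize}
\end{lem}

\begin{proof}
Let $\alpha$ be the simple root of $s$, and fix a representative $\dot s$ of $s$.

(i). We may assume that $sws\neq w$. Then $\ell(sw)<\ell(w)$ or $\ell(ws)<\ell(w)$. The two cases are symmetric, so assume the first. As $n'$ runs over the representatives of $sw$, the products $\dot sn'$ and $n'\dot s$ run over those of $w$ and $sws$, and lengths add in both products. By Lemma~\ref{lem:merge} and cyclic permutation, the sequences $(\dot sn')$, $(\dot s,n')$, $(n',\dot s)$ and $(n'\dot s)$ are all admissible if one of them is.

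(ii). Write a representative of $w$ as $n=\dot sn'\dot s$, so that $\ell(n)=\ell(n')+2$. By Lemma~\ref{lem:merge} and cyclic permutation, it suffices to show that
\[
f\colon U^3\to G,\qquad (u_1,u_2,u_3)\mapsto u_1n'u_2\dot su_3\dot s
\]
is admissible. We have $U=X_\alpha Q$, where $Q$ is the unipotent radical of the parabolic subgroup $L_{\{\alpha\}}B$, and $\dot s$ normalizes $Q$. By Lemma~\ref{lem:formal}(ii), it is enough to consider the restriction of $f$ to $U\times U\times xQ$ for each fixed $x\in X_\alpha$.

By the Bruhat decomposition of $L_{\{\alpha\}}$, we can write $\dot sx\dot s=amb$, where $a,b\in X_\alpha$ and $m\in N$ represents $1$ or $s$. For $q\in Q$, the element $f(u_1,u_2,xq)$ is then conjugate to
\[
(b\,\dot s^{-1}q\dot s\,u_1)\,n'\,(u_2a)\,m.
\]
This is the morphism of the sequence $(n',m)$ composed with an open map $U\times U\times Q\to U^2$. Now $\ell(n'm)=\ell(n')+\ell(m)<\ell(w)$. So $(n'm)$ is admissible by hypothesis, and $(n',m)$ is admissible by Lemma~\ref{lem:merge}. The result follows from Lemma~\ref{lem:formal}.
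\end{proof}

We turn to the elements supplied by Theorem~\ref{thm:weyl}, beginning with the case $J=\Delta$. The use of powers in the braid monoid here follows Lusztig \cite{lusztig}.

\begin{prop}
\label{prop:elliptic}
Suppose that $w$ is elliptic in $W$, and that $\mathbf{w}^d$ is left divisible by $\mathbf{w}_\Delta$ for some $d\geq1$. Then $w$ is admissible.
\end{prop}

\begin{proof}
Let $n$ represent $w$. We have $G=Z(G)^0[G,G]$, and multiplication by a central element permutes the regular classes. The regular classes of $[G,G]$ are the regular classes of $G$ which it contains. So we may assume that $G$ is semisimple.

We first show that the morphism
\[
\mu\colon G\times B\to G,\qquad (h,b)\mapsto hbnh^{-1}
\]
is smooth. By equivariance, it suffices to show that its differential is surjective at each point $(1,b)$. Put $x=bn$. After right translation by $x^{-1}$, the image of this differential is
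\[
\Lie(B)+(1-\Ad x)\Lie(G).
\]
Let $\xi$ be a linear form on $\Lie(G)$ which vanishes on this subspace. Then $\xi$ is fixed by $x$. Let $\Sigma$ be the set of Borel subgroups whose Lie algebra is killed by $\xi$. It contains $B$ and is stable under conjugation by $x$. By Lemma~\ref{lem:convex}, it contains every minimal gallery between two of its members.

The Borel subgroups $x^iBx^{-i}$ and $x^{i+1}Bx^{-i-1}$ belong to $\Sigma$ and are in relative position $w$. Joining them by minimal galleries for $0\leq i<d$, we get a gallery in $\Sigma$ whose type represents $\mathbf{w}^d$. Suppose that we apply a braid relation to the type of a gallery in $\Sigma$. The subword being replaced is reduced, so the corresponding subgallery is minimal. Its ends are joined by a minimal gallery whose type is the other side of the relation, and this also lies in $\Sigma$. Hence every word representing $\mathbf{w}^d$ is the type of a gallery in $\Sigma$.

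One such word begins with a reduced word for $w_\Delta$. So $\Sigma$ contains two opposite Borel subgroups. Their Lie algebras span $\Lie(G)$, whence $\xi=0$. Thus $\mu$ is smooth, and in particular open. By Lemma~\ref{lem:formal}, the morphism $B\to G$, $b\mapsto bn$, is admissible.

Since $w$ is elliptic and $G$ is semisimple, the homomorphism $\varphi\colon T\to T$ given by $\varphi(t)=tnt^{-1}n^{-1}$ is an isogeny. It is therefore flat, and so
\[
\pi\colon T\times U\to B,\qquad (t,u)\mapsto (tut^{-1})\varphi(t)
\]
is open. We have $\pi(t,u)n=t(un)t^{-1}$. By parts (i) and (iii) of Lemma~\ref{lem:formal}, the morphism $(t,u)\mapsto un$ is admissible. By part (ii), so is $Un$.
\end{proof}

To pass from a Levi subgroup to $G$, we use the fact that regular classes induce to regular classes in the sense of Lusztig and Spaltenstein \cite{LS}. We include the short proof.

\begin{lem}
\label{lem:induce}
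Let $L=L_J$, and let $Q$ be the unipotent radical of the parabolic subgroup $LB$. If a subvariety $Y$ of $L$ is admissible in $L$, then $QY$ is admissible in $G$.
\end{lem}

\begin{proof}
Put $U_L=U\cap L$. Let $y\in Y$, and choose $t\in T$ with $y\in F_L(t)$. Let $D$ be the regular class of $L$ in $F_L(t)$, and let $C$ be the regular class of $G$ in $F_G(t)$. Since $QtU_L=tU$, (R3) gives $QF_L(t)\subseteq F_G(t)=\ovl C$. We must show that $Qy$ lies in the closure of $QY\cap C$.

By (R3), the sets $C\cap tU$ and $D\cap tU_L$ are nonempty and open in $tU$ and $tU_L$, respectively. The projection $tU\to tU_L$ is open and $tU_L$ is irreducible. So $Qy'$ meets $C$ for some $y'\in D$. Conjugating by $L$, we see that this holds for all $y'\in D$. Then $Qy'\cap C$ is open and dense in $Qy'$ for all $y'\in D$. Hence the closure of $QY\cap C$ contains $Q(Y\cap D)$. As $y$ lies in the closure of $Y\cap D$, it also contains $Qy$.
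\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
We show by induction on $\ell(w)$ that every $w\in W$ is admissible. Take $J$ and a chain $w\to\cdots\to v$ as in Theorem~\ref{thm:weyl}.

Suppose that the length drops at some step of the chain. Then the last element before the first drop is admissible, by induction and Lemma~\ref{lem:reduce}(ii). So $w$ is admissible by Lemma~\ref{lem:reduce}(i).

Otherwise, Lemma~\ref{lem:reduce}(i) reduces us to proving that $v$ is admissible. A representative $n$ of $v$ lies in $L_J$. By Proposition~\ref{prop:elliptic} applied to $L_J$, the coset $(U\cap L_J)n$ is admissible in $L_J$; this is trivial if $J$ is empty. By Lemma~\ref{lem:induce}, $Un$ is admissible in $G$. This completes the induction.

Now let $Y$ be as in the theorem. A left coset $yV$ equals the right coset $(yVy^{-1})y$, so after conjugation we may assume that $Y=Uy$. Write $y=unu'$ with $u,u'\in U$ and $n\in N$. Then $u'Yu'^{-1}=Un$, so $Y$ is admissible.
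\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

As in Section~\ref{sec:standard}, we move a unipotent element from one factor to the other. This time it suffices to improve one factor at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i). Let $Z$ be the variety in the statement, and let $Z_i$ be the set of $(x_1,x_2)\in Z$ with $x_i\in C_i$. Each $Z_i$ is open in $Z$, because a class is open in its closure. So it is enough to show that each $Z_i$ is dense.

Let $(x_1,x_2)\in Z$, and let $V$ be the unipotent radical of a Borel subgroup containing $x_1$. Then $x_1V\subseteq\ovl{C_1}$ by (R3). Hence there is a morphism
\[
Vx_2\cap\ovl{C_2}\to Z,\qquad vx_2\mapsto (x_1v^{-1},vx_2).
\]
It sends $x_2$ to $(x_1,x_2)$, and it sends $Vx_2\cap C_2$ into $Z_2$. By Theorem~\ref{thm:coset}, $x_2$ lies in the closure of $Vx_2\cap C_2$. So $(x_1,x_2)$ lies in the closure of $Z_2$. The same argument, with a Borel subgroup containing $x_2$ and the coset through $x_1$, shows that $Z_1$ is dense.

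(ii). The simply connected cover of $G$ maps regular classes onto regular classes, and every regular class arises in this way. Non-central elements lift to non-central elements. So we may assume that $G$ is simply connected. Choose $t_i\in T$ with $\ovl{C_i}=F_G(t_i)$, and let $g$ be non-central. By Theorem~\ref{thm:gauss} with $K=k$, the element $g$ is conjugate to $(vt_1)(t_2u)$ for some $v\in U^-$ and $u\in U$. We have $vt_1\in\ovl{C_1}$ and $t_2u\in\ovl{C_2}$. Thus $g\in\ovl{C_1}\,\ovl{C_2}$, which equals $C_1C_2$ by (i).
\end{proof}

We record two consequences.

\begin{cor}
\label{cor:three}
Let $G$ be simple. Let $C_1,\dots,C_m$ be non-central conjugacy classes of $G$, where $m\geq3$, and suppose that at least two of them are regular. Then $C_1\cdots C_m=G$.
\end{cor}

\begin{proof}
Products of classes do not depend on the order of the factors, so assume that $C_1$ and $C_2$ are regular. Let $g\in G$. The set $g(C_3\cdots C_m)^{-1}$ is infinite and $Z(G)$ is finite, so this set contains a non-central element. By Theorem~\ref{thm:main}(ii), that element lies in $C_1C_2$.
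\end{proof}

\begin{cor}
Let $G$ be simple of adjoint type, and let $C$ be a regular class. Then every element of $G$ is a commutator $xyx^{-1}y^{-1}$ with $x\in C$. If $C=C^{-1}$, then $C^2=G$.
\end{cor}

\begin{proof}
The centre of $G$ is trivial and $1\in CC^{-1}$. So $CC^{-1}=G$ by Theorem~\ref{thm:main}(ii), and both statements follow.
\end{proof}

\section{Further discussion}
\label{sec:further}

We close with some comments on the hypotheses, and on what is left open over finite fields.

\begin{ex}
\label{ex:oneregular}
Let $G=\SL_n$ with $n\geq4$. Let $C_1$ be the regular unipotent class and let $C_2$ be the class of transvections. Since $1\in\ovl{C_1}$, the set $\ovl{C_1}C_2$ contains a transvection. On the other hand, an element of $C_1C_2$ differs from an element of $C_1$ by a matrix of rank one, so its fixed space has dimension at most $2$. Hence $C_1C_2$ contains no transvection, and Theorem~\ref{thm:main}(i) fails if only one class is regular.
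\end{ex}

\begin{rem}
The hypothesis $|K|>2$ cannot simply be dropped from Theorem~\ref{thm:rational}. In $\SL_2(\FF_2)\cong S_3$ the regular unipotent elements are the transpositions, and no transposition is a product of two of them. The hypothesis enters our argument in the choice of $y_a$ for an orbit $a$ which is simple for both $B_1$ and $B_2$. We do not know which groups of higher rank over $\FF_2$ satisfy the conclusion of Corollary~\ref{cor:finite}.
\end{rem}

\begin{ex}
The following example shows why type ${}^2A_{2n}$ needs a different argument. Let $G=\SL_3$, and let $z=1+cE_{13}$ with $c\neq0$. Let $y$ be a lower unitriangular matrix. Then
\[
\tr(yz)=3+cy_{31},\qquad \tr\bigl((yz)^{-1}\bigr)=3-c(y_{21}y_{32}-y_{31}).
\]
So $yz$ is unipotent if and only if $y_{31}=0$ and $y_{21}y_{32}=0$. The unipotent elements of $U^-z$ thus form two lines crossing at $z$. All of them except $z$ are regular, in agreement with Theorem~\ref{thm:coset}. If $z$ belongs to $\SU_3(q)$, defined by the antidiagonal form, then the Frobenius map interchanges the two lines. The only rational unipotent element of the coset is then $z$, which is not regular.
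\end{ex}

\begin{rem}
For finite $K$, the rational points of a regular class of $G$ may fall into several $G(K)$-classes, and Theorem~\ref{thm:rational} does not say which of these contain $x_1$ and $x_2$. If the centralizers of $x_1$ and $x_2$ in $G$ are connected, then there is no ambiguity, by the Lang--Steinberg theorem. In that case the theorem is a statement about a product of two conjugacy classes of $G(K)$.
\end{rem}

\end{document}
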